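\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\epsilon}

\title{Sub-convexity for Rankin--Selberg $L$-functions with two varying levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be newforms, holomorphic or Maass, of coprime levels $p<q$ and trivial nebentypus. We prove that
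$$
L\left(f\times g,\tfrac12+it\right)\ll q^{\eps}\left(p^{\frac16}q^{\frac5{12}+\frac\theta6}+p^{\frac12}q^{\frac14+\frac\theta2}\right),
$$
with polynomial dependence on $t$ and on the parameters at infinity. Here $\theta=7/64$ is admissible. This saves at least $(pq)^{25/384}$ over convexity, and $q^{25/128}$ when $p\asymp q$, compared with Raju's saving of $q^{1/64}$. It goes below the Burgess-type bound $(pq)^{3/8+\eps}$ when $\log p/\log q$ lies strictly between $23/80$ and $9/16$. For each $p\le Q$ and almost all primes $q\in(Q,2Q]$, we prove the Burgess-type bound for every pair $f,g$. It becomes the Weyl-type bound $(pq)^{1/3+\eps}$ when $p\asymp q^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

An automorphic $L$-function of analytic conductor $C$ is $O(C^{1/4+\eps})$ on the critical line. This is the convexity bound, and the sub-convexity problem is to lower the exponent. The Lindel\"of hypothesis predicts the exponent $0$. The usual benchmarks on the way are the exponent $3/16$ of Burgess and the exponent $1/6$ of Weyl. We study this problem for the Rankin--Selberg convolution of two cusp forms whose levels both vary, where the known savings are far from either benchmark.

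By a newform we mean a normalized cuspidal newform with trivial nebentypus, holomorphic or Maass. Exceptional Maass forms are allowed. We write $\lambda_f(n)$ for the Hecke eigenvalues of $f$, which are real, and $\mu_f$ for its weight or spectral parameter. Let $\cB(M,T)$ be the set of newforms of level $M$ with $|\mu_f|\le T$. Let $\theta\in[0,7/64]$ be such that $|\lambda_f(n)|\le\tau(n)n^\theta$ for all newforms. Kim and Sarnak \cite{KS} showed that $\theta=7/64$ is admissible. The letter $\ell$ always denotes a prime, and $A$ denotes an absolute constant that may change from line to line.

Let $p,q,r$ be pairwise coprime positive integers, with $r$ squarefree and $pq>1$, and put $D=pqr$. If $f$ has level $pr$ and $g$ has level $qr$, then
\begin{equation}\label{RSdef}
L(f\times g,s)=\prod_{\ell\nmid D}\left(1-\ell^{-2s}\right)^{-1}\prod_{\ell\mid r}\left(1-\frac{\ell\lambda_f(\ell)\lambda_g(\ell)}{\ell^{s}}\right)^{-1}\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)}{n^s},
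\end{equation}
where $\ell\lambda_f(\ell)\lambda_g(\ell)=\pm1$ for $\ell\mid r$. This function is entire and has conductor $D^2$. So the convexity, Burgess and Weyl bounds are $D^{1/2+\eps}$, $D^{3/8+\eps}$ and $D^{1/3+\eps}$ respectively. The main case is that of two distinct primes $p,q$, with $r=1$.

For fixed $f$, Kowalski, Michel and VanderKam \cite{KMV} saved $q^{1/80}$. Raju \cite{Raju} raised the exponent of the saving to $(1-2\theta)/(27+28\theta)$. Zacharias \cite{Z} obtained $(1-2\theta)/12$ for tempered $f$ of level one, matching the result of Blomer and Khan \cite{BK} for Eisenstein series. Humphries and Yang \cite{HY} treat arbitrary central characters and number fields. In our setting, with $r=1$, their bound is $p^{5/2+\eps}q^{1/2-1/64+\eps}$.

Now let both levels vary, with $p<q$ and $r=1$. Holowinsky and Munshi \cite{HM} broke convexity for $p=q^\eta$ with $0<\eta<2/21$, and Hou and Zhang \cite{HZ} reached $2/15$. Ye \cite{Ye} covered every $\eta$ for holomorphic $f$. First moments can be used when the central values are known to be non-negative \cite{HT}. For prime levels and non-exceptional forms, Raju \cite[Theorem 1.1]{Raju} proved
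\begin{equation}\label{raju}
L(f\times g,\tfrac12+it)\ll (pq)^{1/2+\eps}q^{-1/64}.
\end{equation}
Hu, Michel and Nelson \cite{HMN} later allowed general levels and joint ramification, with an unspecified exponent; see also Miao \cite{Miao} for triple products. Our main result is the following.

\begin{theorem}\label{main}
Let $p<q$ and $r$ be pairwise coprime positive integers, with $r$ squarefree. Let $T\ge2$, $f\in\cB(pr,T)$, $g\in\cB(qr,T)$ and $|t|\le T$. Then for every $\eps>0$,
$$
L(f\times g,\tfrac12+it)\ll_\eps T^A(pqr)^\eps\, r^{\frac12}\left(p^{\frac16}q^{\frac5{12}+\frac\theta6}+p^{\frac12}q^{\frac14+\frac\theta2}\right).
$$
\end{theorem}

\begin{remark}
The theorem covers any two distinct levels that are coprime or both squarefree. Take $r=1$ and $\theta=7/64$.
\begin{itemize}
\item The bound is always $O((pq)^{1/2-25/384+\eps})$.
\item For $p\asymp q$, it replaces the exponent $1/64$ in \eqref{raju} by $25/128$.
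\item It is at least as strong as the Burgess bound for $q^{23/80}\le p\le q^{9/16}$, and it equals $(pq)^{32/89+\eps}$ for $p\asymp q^{25/64}$.
\item For bounded $p$ it has the same exponent as \cite{Z}, without the assumptions on $f$.
\end{itemize}
\end{remark}

Theorem \ref{main} comes from an amplified second moment over the forms that have the same level as $g$.

\begin{theorem}\label{moment}
Let $p,q,r$ be pairwise coprime, with $r$ squarefree and $pq>1$. Let $T\ge 2$, $f\in\cB(pr,T)$, $|t|\le T$ and $1\le L\le q$. Let $x=(x_n)$ be a complex sequence supported on the integers $n\le L$ coprime to $pqr$, and put $\cA(g)=\sum_n x_n\lambda_g(n)$. Then
$$
\sum_{g\in\cB(qr,T)}|L(f\times g,\tfrac12+it)|^2|\cA(g)|^2\ll_\eps T^A(pqr)^\eps\, r\left(q\|x\|_2^2+pq^{\frac12+\theta}L\|x\|_1^2\right).
$$
\end{theorem}

With $L=1$ this is the Lindel\"of bound on average for $p\le q^{1/2-\theta}$.

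One would like to have the Burgess bound for all coprime $p$ and $q$, and we do not prove this. Theorem \ref{main} falls short of it for two reasons. The first is the exponent $\theta$. The second is that $\lambda_g(\ell)$ might be small for most small primes, which forces us to use a longer amplifier. We show that both problems occur only for a sparse set of levels.

\begin{theorem}\label{almostall}
Let $0<\eta<1/2$, and let $p\le Q$ be a positive integer. There is a set of $O_\eta(Q^{1-\eta})$ primes, depending only on $p,Q,\eta$, with the following property. For every prime $q\in(Q,2Q]$ outside this set, and for all $T\ge2$, $f\in\cB(p,T)$, $g\in\cB(q,T)$ and $|t|\le T$,
$$
L(f\times g,\tfrac12+it)\ll_\eta T^Aq^\eta\left(p^{\frac14}q^{\frac38}+p^{\frac12}q^{\frac14}\right)\ll T^A(pq)^{\frac38+\eta}.
$$
If $p\asymp q^{1/2}$, the bound is $O_\eta(T^A(pq)^{1/3+\eta})$.
\end{theorem}

As in \cite[Corollary 1.3]{KMV}, sub-convexity lets us tell newforms apart by their first coefficients.

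\begin{corollary}
Let $p<q$ be primes, $T\ge2$, $f\in\cB(p,T)$ and $g\in\cB(q,T)$. Then $\lambda_f(n)\ne\lambda_g(n)$ for some $n$ coprime to $pq$ with
$$
n\ll_\eps T^Aq^\eps\left(p^{\frac13}q^{\frac56+\frac\theta3}+pq^{\frac12+\theta}\right).
$$
\end{corollary}

\begin{proof}
Fix a non-zero smooth function $U\ge0$ supported in $[1,3]$. Let $B\ge p^{1/2}$ be the bracket in Theorem \ref{main}. We apply Mellin inversion and move to the line $\Re s=1/2+\eps$, where Theorem \ref{main} remains valid by the Phragm\'en--Lindel\"of principle. This gives
$$\sum_{(n,pq)=1}\lambda_f(n)\lambda_g(n)U(n/N)\ll T^A(qN)^\eps N^{1/2}B.$$
Since $L(f\times f,s)$ has conductor $p^2$, the same sum with $g$ replaced by $f$ equals $cN+O(T^A(qN)^\eps (pN)^{1/2})$, and $c\gg(pT)^{-\eps}$ by \cite{HL}. So the two sums differ for some $N\ll T^Aq^\eps B^2$.
\end{proof}

The proof uses periods. Rearranging the norm of a product of automorphic forms, so that the spectral gap at $q$ applies, is an idea of Venkatesh \cite{V} and Michel--Venkatesh \cite{MV}, also used in \cite{Z,HMN,HY}. The family of level $q$, in place of $pq$, is the one used in \cite{HM,Ye}. We isolate it by averaging a test vector, in the spirit of the short archimedean families of \cite{BJN}. The new point is that this average can be estimated with no loss in $p$. It involves only the push-forward of $|f|^2$ to level one, and that function is essentially bounded.

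Section \ref{review} collects the background. In Section \ref{initial} we reduce the problem to the norm of one function, and Section \ref{outline} sketches how this norm is bounded. Sections \ref{vectors} and \ref{correlation} contain the estimates. The three theorems are deduced in Section \ref{proofs}.

\section{Review of automorphic forms}\label{review}

Fix a small $\eps>0$. Our bounds are polynomial in $T$ with an absolute exponent. We may therefore enlarge $T$ and assume that $T\ge D^\eps$ and that $T$ is large in terms of $\eps$. This costs a factor $O_\eps(D^{A\eps})$ at the end. We write
$$X\preceq X'\qquad\text{for}\qquad |X|\ll_\eps T^AX'.$$
In particular, $n^\eps$, $\tau(n)$ and $\log n$ are $\preceq1$ when $n\le(DT)^{O(1)}$.

\subsection{Hecke eigenvalues}
For $f\in\cB(M,T)$ and $N\ge1$ we have the Rankin--Selberg bound \cite[(2.28)]{HaM}
\begin{equation}\label{RS}
\sum_{n\le N}\lambda_f(n)^2\ll (MTN)^\eps N.
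\end{equation}
Put $\sigma_f(n)=\sum_{d\mid n}|\lambda_f(d)|$. The Hecke relations and \eqref{RS} give
\begin{equation}\label{sigma}
\sigma_f(n_1n_2)\le\tau(n_1n_2)\sigma_f(n_1)\sigma_f(n_2),\qquad \sum_{n\le N}\frac{\sigma_f(n)^2}{n}\ll(MTN)^\eps.
\end{equation}
The large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI}, together with the bound $L(\mathrm{sym}^2g,1)\ll(MT)^\eps$, gives
\begin{equation}\label{LS}
\sum_{g\in\cB(M,T)}\Big|\sum_{n\le N}a_n\lambda_g(n)\Big|^2\ll(MTN)^\eps(MT^2+N)\sum_{n\le N}|a_n|^2.
\end{equation}

\subsection{Hecke operators}
Let $G=\mathrm{PGL}_2$ and $[G]=G(\Q)\backslash G(\Ad)$. Integrals, norms and inner products on $[G]$ are taken with the invariant probability measure. The group acts by $(hF)(z)=F(zh)$. Put
$$n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\quad K=\prod_\ell G(\Z_\ell),\quad K_m=\prod_{\ell\mid m}G(\Z_\ell).$$
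Compact groups carry probability measures. Let $K(m)\subset K_0(m)\subset K$ be the usual congruence subgroups, and let $\nu(m)=m\prod_{\ell\mid m}(1+1/\ell)$ be the index of $K_0(m)$. By strong approximation, we identify $K_0(m)$-invariant functions on $[G]$ with functions on $\Gamma_0(m)\backslash\mathrm{SL}_2(\R)$.

Let $\delta_m\in G(\Ad_{\mathrm{fin}})$ have component $a(\ell^{-v_\ell(m)})$ at each prime $\ell$. If $F$ is $K$-invariant, then
\begin{equation}\label{delta}
(\delta_mF)(h)=F\big(\mathrm{diag}(m^{1/2},m^{-1/2})h\big)\qquad(h\in\mathrm{SL}_2(\R)).
\end{equation}
Let $\sP_mF=\int_{K_m}kF\,dk$ be the projection onto the $K_m$-invariant functions, and put $\sA_m=\sP_m\delta_m\sP_m$. On $K_m$-invariant functions, the normalized Hecke operators satisfy
\begin{equation}\label{hecke}
\sT_m=\frac1{\sqrt m}\sum_{c^2\mid m}\nu(m/c^2)\sA_{m/c^2},\qquad \sA_m=\frac{\sqrt m}{\nu(m)}\sum_{c^2\mid m}\frac{\mu(c)}c\sT_{m/c^2}.
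\end{equation}
Let $\pi_f$ be the representation generated by $f$. If $m$ is coprime to the level, then $\sA_m$ acts on the $K_m$-fixed vectors of $\pi_f$ by a scalar of absolute value at most $\sigma_f(m)/\sqrt m$.

\begin{lemma}\label{gap}
Let $F\in L^2([G])$ have mean zero. Suppose that $F$ is invariant under $K_m$, and also under a $G(\Ad_{\mathrm{fin}})$-conjugate of some $K_0(M)$. Then
$$\|\sA_mF\|\ll m^{-1/2+\theta+\eps}\|F\|,$$
uniformly in $M$. If $F$ is orthogonal to all cusp forms, then $\theta$ may be replaced by $0$.
\end{lemma}

\begin{proof}
The determinant maps $K_0(M)$ onto $\widehat\Z^\times$ modulo squares. Every non-trivial quadratic id\`ele class character $\chi$ of $\Q$ is non-trivial on $\widehat\Z^\times$. Hence $F$ is orthogonal to all the functions $\chi\circ\det$, and it lies in the sum of the cuspidal and continuous spectra. On these two parts $\sT_n$ has norm at most $\tau(n)n^\theta$ and $\tau(n)$ respectively. Now use \eqref{hecke}.
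\end{proof}

\subsection{Whittaker expansions}
We use the following standard facts, for which see \cite[\S\S2--3]{MV}. A smooth vector $\varphi\in\pi_f$ has an expansion $\varphi(z)=\sum_{\alpha\in\Q^\times}W_\varphi(a(\alpha)z)$. At each place $v$, the integral $\int|W_v(a(u))|^2d^\times u$ defines a $G(\Q_v)$-invariant norm on the Whittaker model. At infinity, $W_\infty(a(u))$ can be any function in $C_c^\infty(\R^\times)$.

For $W\in C_c^\infty(0,\infty)$, let $\varphi_{f,W}\in\pi_f$ be the vector that has $W_\infty(a(u))=W(u)$ and is the normalized new vector at every prime. It is bounded, and for real $x$ and $y>0$,
\begin{equation}\label{fourier}
\varphi_{f,W}(n(x)a(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx).
\end{equation}

Let $\xi_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\xi_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\xi_0=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The Casimir element $\Omega=\xi_0^2/4-\xi_0/2+\xi_+\xi_-$ acts on $\pi_f$ by a scalar $\omega_f$, with $1+|\omega_f|\asymp1+|\mu_f|^2$. The Lie algebra acts on $W$ by
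\begin{equation}\label{lie}
\xi_+=2\pi iu,\qquad \xi_0=2u\frac{d}{du},\qquad \xi_-=\frac1{2\pi iu}\Big(\omega_f-\frac{\xi_0^2}4+\frac{\xi_0}2\Big).
\end{equation}
We call $W$ \emph{admissible} if it is supported in $[1/2,4]$ and $W^{(j)}\ll_jT^{O_j(1)}$ for all $j$. Only an absolutely bounded number of derivatives will be used. By \eqref{lie}, if $|\mu_f|\le T$ and $W$ is admissible, then any fixed Lie derivative of $\varphi_{f,W}$ equals $\varphi_{f,W_1}$ for an admissible $W_1$.

\subsection{Approximate functional equation}
From now on $f\in\cB(pr,T)$ and $g\in\cB(qr,T)$. For an admissible $V$ supported in $[1,3]$, put
$$
b_g(n)=\sum_{c\mid D,\ c^2\mid n}\mu(c)\lambda_f(n/c^2)\lambda_g(n/c^2),\qquad S_g(N)=S_g(N;V)=\sqrt N\sum_n\frac{b_g(n)}nV\Big(\frac nN\Big).
$$
We always write
\begin{equation}\label{Yrange}
N=D/Y,\qquad Y\in2^\Z,\qquad T^{-3}\le Y\le3D.
\end{equation}

\begin{lemma}\label{afe}
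There are admissible functions $V_v$, supported in $[1,3]$ and independent of $f$ and $g$, such that for $|t|\le T$,
$$|L(f\times g,\tfrac12+it)|^2\preceq1+\sum_Y\int_{-2T}^{2T}|S_g(D/Y;V_v)|^2\,dv.$$
\end{lemma}

\begin{proof}
By \eqref{RSdef}, $L(f\times g,s)=Z(s)\sum b_g(n)n^{-s}$, where $Z(s)=\zeta(2s)\prod_{\ell\mid r}(1\mp\ell^{-s})^{-1}$. We have $Z(s)\preceq1$ for $\Re s\ge1/2+\eps$. Let $s=1/2+it$, and let $\gamma$ be the gamma factor. The coefficients are real, so \cite[Theorem 5.3]{IK} gives
$$
|L(f\times g,s)|\le\frac1\pi\bigg|\int_{(3)}Z(s+u)\sum_n\frac{b_g(n)}{n^{s+u}}\,D^u\,\frac{\gamma(s+u)}{\gamma(s)}\,e^{u^2}\frac{du}u\bigg|.
$$
The parameters of $\gamma$ have real part at least $-7/32$ by \cite{KS}. For fixed $\Re u>0$, Stirling's formula bounds the ratio of gamma factors by $O(T^{2\Re u}e^{O(|u|)})$.

Fix a smooth $U$ supported in $[1,3]$ with $\sum_{j\in\Z} U(2^jy)=1$, and insert the weights $U(n/N)$ with $N\in2^\Z D$. For $N>DT^3$ we move the contour far to the right, and these terms contribute $O(1)$. For the other $N$ we move it to $\Re u=\eps$, where the range $|\Im u|>T$ contributes $O(1)$. The lemma follows from the Cauchy--Schwarz inequality, with $V_v(y)=U(y)y^{1/2-\eps-iv}$.
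\end{proof}

Theorem \ref{moment} is thus reduced to the following statement.

\begin{proposition}\label{mainprop}
With $x$ and $L$ as in Theorem \ref{moment} and $N$ as in \eqref{Yrange},
$$\sum_{g\in\cB(qr,T)}|S_g(N)\cA(g)|^2\preceq qr\|x\|_2^2+prq^{1/2+\theta}L\|x\|_1^2.$$
\end{proposition}

\section{Initial steps: unfolding and amplification}\label{initial}

The large sieve is enough for short sums.

\begin{lemma}\label{short}
If $Y\ge pL$, then $\sum_{g\in\cB(qr,T)}|S_g(N)\cA(g)|^2\preceq qr\|x\|_2^2$.
\end{lemma}

\begin{proof}
We have $S_g(N)=\sum_{m\le3N}a_m\lambda_g(m)$, where $a_m\preceq|\lambda_f(m)|/\sqrt m$ is independent of $g$. By \eqref{RS}, $\|a\|_2\preceq1$. The Hecke relations give
$$S_g(N)\cA(g)=\sum_{k\le3NL}c_k\lambda_g(k),\qquad c_k=\sum_d\sum_{mn=k}a_{dm}x_{dn}.$$
By the divisor bound and the Cauchy--Schwarz inequality,
$$\|c\|_2\preceq\sum_d\Big(\sum_m|a_{dm}|^2\Big)^{1/2}\Big(\sum_n|x_{dn}|^2\Big)^{1/2}\preceq\|x\|_2.$$
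Since $NL\le qr$, the claim follows from \eqref{LS}.
\end{proof}

We express the longer sums as periods. Let $\Lambda_m=m\Z\times\Z$, and let $\Lambda_m^*$ be the set of primitive vectors of this lattice. For a real function $\phi\in C^2_c(\R^2\setminus\{0\})$ and $Y>0$, put
$$
\cE_{\phi,Y}(h)=\sqrt Y\sum_{w\in\Lambda_1^*}\phi(\sqrt Y\,wh),\qquad E_{\phi,Y}=\cE_{\phi,Y}-\int\cE_{\phi,Y},
$$
where $h\in\mathrm{SL}_2(\R)$. These incomplete Eisenstein series are bounded $K$-invariant functions on $[G]$.

\begin{lemma}\label{unfold}
There is a finite list of real functions $\phi_i\in C_c^2(\R^2\setminus\{0\})$, independent of all parameters, such that
$$
S_g(N)=\frac{\nu(D)}{\sqrt D}\sum_{d\mid r}\frac{\mu(d)}{\sqrt d}\sum_i\big\langle(\delta_{r/d}^{-1}\varphi_{f,W_i})\,(\delta_{pq}E_{\phi_i,dY}),\ \delta_{r/d}^{-1}\varphi_{g,\widetilde W_i}\big\rangle.
$$
Here $W_i$ and $\widetilde W_i$ are admissible, and $W_i$ does not depend on $g$.
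\end{lemma}

\begin{proof}
Given admissible $W,\widetilde W$ and $v\in\R^2\setminus\{0\}$, put
$$\Xi_{W,\widetilde W}(v)=\int_0^1\big(\varphi_{f,W}\,\overline{\varphi_{g,\widetilde W}}\big)(n(x)h)\,dx,$$
where $h\in\mathrm{SL}_2(\R)$ is any matrix with bottom row $v$. Fix an admissible $\widetilde V$ equal to $1$ on $[1,3]$, and let $v_0=(0,1)$. By \eqref{fourier},
\begin{equation}\label{horo}
S_g(N)=\sqrt N\sum_{c\mid D}\frac{\mu(c)}{c^2}\,\Xi_{V,\widetilde V}\big(\sqrt N\,v_0/c\big).
\end{equation}

We first replace these point values by integrals. Fix a smooth real cutoff $\chi$ supported in $|v-v_0|\le1/2$, with $\chi(v_0)=1$. For every smooth function $\Psi$ on $\R^2\setminus\{0\}$, integration by parts gives
$$\Psi(v_0)=\frac1{36}\int_1^\infty\!\!\int_0^\infty v_1^3(v_2-1)^3\,\partial_1^4\partial_2^4(\chi\Psi)(v)\,dv_1\,dv_2.$$
On row vectors the Lie algebra acts by $\xi_-=v_2\partial_1$ and $\xi_0=v_1\partial_1-v_2\partial_2$. On the support of $\chi$ we can solve these equations for $\partial_1$ and $\partial_2$. Hence
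$$\Psi(v_0)=\sum_j\int\phi_j(v)\,(\mathcal D_j\Psi)(v)\,dv$$
for finitely many fixed real $\phi_j\in C_c^2(\R^2\setminus\{0\})$ and fixed monomials $\mathcal D_j$ in $\xi_-,\xi_0$. The $\mathcal D_j$ commute with dilations. By the Leibniz rule and \eqref{lie}, $\mathcal D_j\Xi_{V,\widetilde V}$ is a sum of boundedly many functions $\Xi_{W,\widetilde W}$ in which $W$ is independent of $g$. Therefore \eqref{horo} is a sum of boundedly many terms
\begin{equation}\label{term}
\frac1{\sqrt N}\sum_{c\mid D}\mu(c)\int\phi\big(cv/\sqrt N\big)\,\Xi_{W,\widetilde W}(v)\,dv.
\end{equation}

Let $\mathcal P$ be the set of bottom rows of matrices in $\Gamma_0(D)$. By unfolding, \eqref{term} equals
$$
\frac{\zeta(2)\nu(D)}{\sqrt N}\,\langle\varphi_{f,W}P,\varphi_{g,\widetilde W}\rangle,\qquad P(h)=\sum_{c\mid D}\mu(c)\sum_{w\in\mathcal P}\phi\big(cwh/\sqrt N\big).
$$
We claim that
$$\sum_{c\mid D}\mu(c)\mathbf 1_{c\mathcal P}=\sum_{d\mid D}\mu(d)\mathbf 1_{d\Lambda^*_{D/d}}.$$
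Each side is a product over primes of functions on $\Z_\ell^2$. For $\ell\nmid D$, both factors are the indicator function of the primitive vectors. For $\ell\mid D$, the set $\mathcal P$ is locally $\Lambda_D\setminus\ell\Lambda_{D/\ell}$, and both factors equal
$\mathbf 1_{\Lambda_D}-\mathbf 1_{\ell\Lambda_D}-\mathbf 1_{\ell\Lambda_{D/\ell}}+\mathbf 1_{\ell^2\Lambda_{D/\ell}}$.
This proves the claim. With \eqref{delta} and $NY=D$, it gives
$$P=\sum_{d\mid D}\frac{\mu(d)}{\sqrt{dY}}\,\delta_{D/d}\,\cE_{\phi,dY}.$$

Suppose that a prime $\ell$ divides both $d$ and $p$. Then $\varphi_{g,\widetilde W}$ and $\delta_{D/d}\cE_{\phi,dY}$ are invariant under the $\ell$-component of $K_0(p/\ell)$. This group fixes no non-zero vector of $\pi_f$, so the term vanishes. By symmetry, the terms with $(d,q)>1$ vanish too, and only $d\mid r$ remains. Since $\pi_f\perp\pi_g$, we may replace $\cE$ by $E$. Finally we translate by $\delta_{r/d}^{-1}$ and absorb $\zeta(2)$ into $\phi$.
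\end{proof}

The vectors $\delta_{r/d}^{-1}\varphi_{g,\widetilde W_i}$ are $K_p$-invariant. So in Lemma \ref{unfold} we may replace the first entry of the inner product by
$$
\Phi_{i,d}=\sP_p\big((\delta_{r/d}^{-1}\varphi_{f,W_i})\,(\delta_{pq}E_{\phi_i,dY})\big).
$$
The same vectors are orthogonal for different $g$, and they are eigenvectors of the self-adjoint operators $\sT_n$ with $(n,D)=1$. Their norms are $\preceq1$ by Lemma \ref{push} below. Bessel's inequality now gives
\begin{equation}\label{bessel}
\sum_{g\in\cB(qr,T)}|S_g(N)\cA(g)|^2\preceq D\sum_{d\mid r}\frac1d\sum_i\Big\|\sum_nx_n\sT_n\Phi_{i,d}\Big\|^2.
\end{equation}

\section{Outline of proof}\label{outline}

This section is only a guide and is not used later. Suppose that $p$ and $q$ are prime, that $r=Y=1$, and that there is no amplifier. We then have to bound the norm of
$$\Phi=\frac1{p+1}\sum_k\varphi_k\cdot\delta_qE_k,\qquad \varphi_k=k\varphi_{f,W},\quad E_k=k\delta_pE,$$
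where $k$ runs over the $p+1$ cosets of $K_0(p)$ in $K$. Opening the square gives
$$\|\Phi\|^2=\frac1{(p+1)^2}\sum_{k,k'}\int\varphi_k\overline{\varphi_{k'}}\cdot\delta_q(E_kE_{k'}).$$
The functions $\varphi_k\overline{\varphi_{k'}}$ and $E_kE_{k'}$ are unramified at $q$. By Lemma \ref{gap}, each integral is
$$\langle\varphi_k,\varphi_{k'}\rangle\langle E_k,E_{k'}\rangle+O\big(q^{-1/2+\theta+\eps}\|\varphi_k\varphi_{k'}\|\big).$$
For $k\ne k'$ we have $\langle E_k,E_{k'}\rangle\preceq1/p$, so the first terms contribute $\preceq1/p$ in all.

Bounding $\|\varphi_k\varphi_{k'}\|$ by H\"older's inequality would require a sharp $L^4$-bound for $f$ in the level aspect. However, the mean of $\|\varphi_k\varphi_{k'}\|^2$ over $k$ and $k'$ is exactly $\int\rho^2$, where $\rho=(p+1)^{-1}\sum_k|\varphi_k|^2$. Parseval's identity shows that $\rho\preceq1$. We arrive at
$$\|\Phi\|^2\preceq\frac1p+q^{-1/2+\theta},\qquad\text{and so}\qquad\sum_g|S_g(pq)|^2\preceq q+pq^{1/2+\theta}.$$

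Without the projection $\sP_p$ we would be averaging over level $pq$, as is implicit in \cite[\S4]{Raju}, and the term $1/p$ would become $1$. The projection therefore gains a factor $p$ in the first term and leaves the bound for the second unchanged. A Hecke amplifier always enlarges the second term, and we use one only when $p<q^{1/2-\theta}$.

\section{Bounds for the test vectors}\label{vectors}

\begin{lemma}\label{push}
Let $M\le D$ and $d\mid M$. Let $f$ be any form in $\cB(M,T)$, let $W$ be admissible, and put $\varphi=\delta_d^{-1}\varphi_{f,W}$. Then
$$\rho(z):=\int_K|\varphi(zk)|^2\,dk\preceq1$$
uniformly in $z\in[G]$. In particular, $\|\varphi\|\preceq1$.
\end{lemma}

\begin{proof}
Since $\rho$ is $K$-invariant, we may take $z=n(x)a(y)\kappa$ with $0\le x\le1$, $y\ge1/2$ and $\kappa\in\mathrm{SO}(2)$. Let $W_{\mathrm{fin}}=\prod_\ell W_\ell$ be the finite part of $W_\varphi$, and put $W_\kappa(u)=W_\infty(a(u)\kappa)$. For $k\in K$,
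$$\varphi(n(x)a(y)\kappa k)=\sum_{\alpha\in\Q^\times}W_{\mathrm{fin}}(a(\alpha)k)\,W_\kappa(\alpha y)\,e(\alpha x).$$
The vector $\varphi$ is fixed by the normal subgroup $K(M)$ of $K$, so only $\alpha\in M^{-1}\Z$ contribute.

We apply the inequality $|F(x)|^2\ll\int_0^1(|F|^2+|F'|^2)$ in the variable $x$, and integrate over $k$. We then replace $k$ by $n(b)k$ and average over $b\in\widehat\Z$. As $[0,1)\times\widehat\Z$ is a fundamental domain for $\Q\backslash\Ad$, Parseval's identity gives
\begin{equation}\label{parseval}
\rho(z)\ll\sum_{\alpha\in\Q^\times}(1+\alpha^2)\,w(\alpha)\,|W_\kappa(\alpha y)|^2,\qquad w(\alpha)=\int_K|W_{\mathrm{fin}}(a(\alpha)k)|^2\,dk.
\end{equation}

For $\alpha\in M^{-1}\Z$, write $|\alpha|=\beta n$. Here $n$ is a positive integer coprime to $M$, and $\beta\ge1/M$ is a product of integral powers of primes dividing $M$. Then
$$w(\alpha)=\frac{\lambda_f(n)^2}n\prod_{\ell\mid M}w_\ell(v_\ell(\beta)),\qquad w_\ell(j)=\int_{K_\ell}|W_\ell(a(\ell^j)k)|^2\,dk.$$
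Every translate of $W_\ell$ has the same norm as the new vector. Also $|\lambda_f(\ell^j)|\le\ell^{-j/2}$ for $\ell\mid M$. Hence
$$\sum_{j\in\Z}w_\ell(j)=\int_{K_\ell}\int_{\Q_\ell^\times}|W_\ell(a(u)k)|^2\,d^\times u\,dk=\sum_{j\ge0}\frac{\lambda_f(\ell^j)^2}{\ell^j}\le\frac1{1-\ell^{-2}}.$$
We sum over $n$ using \eqref{RS}, and then over $\beta$. For every $R>0$ this yields
$$\sum_{R\le|\alpha|<2R}w(\alpha)\ll\big(MT(1+R)\big)^\eps.$$

Now split \eqref{parseval} into the ranges $2^j\le|\alpha y|<2^{j+1}$. Since $y\ge1/2$, we obtain
$$
\rho(z)\preceq\sum_{j\in\Z}(1+2^j)^4\sup_{2^j\le|u|\le2^{j+1}}|W_\kappa(u)|^2\ll\int_{\R^\times}(1+u^4)\big(|W_\kappa(u)|^2+|uW_\kappa'(u)|^2\big)\,d^\times u.
$$
By \eqref{lie}, the integral is $\ll\sum_{\mathcal D}\|\mathcal D\kappa W\|^2$, where $\mathcal D$ runs over the monomials in $\xi_\pm,\xi_0$ of degree at most $3$. The element $\kappa$ acts unitarily and lies in a compact set. So this sum is $\ll\sum_{\mathcal D}\|\mathcal DW\|^2\preceq1$.
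\end{proof}

The next lemma does not involve $T$, which will matter for Theorem \ref{almostall}. Put $Y_*=1+1/Y$.

\begin{lemma}\label{eis}
Let $\phi$ be one of the functions $\phi_i$, let $Y>0$, and put $E=E_{\phi,Y}$. Then $E$ and its Lie derivatives of order at most two are $O(\sqrt Y\,Y_*)$. Moreover, for all $m\ge1$,
$$\langle\sA_mE,E\rangle\ll Y_*m^{-1/2+\eps},\qquad\langle\sA_mE^2,E^2\rangle\ll Y_*^3\big(1+Ym^{-1/2+\eps}\big).$$
\end{lemma}

\begin{proof}
Two primitive vectors of a unimodular lattice either agree up to sign or have determinant at least $1$ in absolute value. Comparing their angles, we see that $O(1+R^2)$ of them have length at most $R$. A Lie derivative of $\cE_{\phi,Y}$ is a sum of the same shape, with $\phi$ differentiated. This proves the first assertion.

Fix $\phi^+\in C_c^\infty(\R^2\setminus\{0\})$ with $\phi^+\ge|\phi|$, and put $\cE^+=\cE_{\phi^+,Y}$. Then $\cE^+\ll\sqrt Y\,Y_*$, and unfolding gives $\int\cE^+\ll Y^{-1/2}$. It follows that
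$$\|E\|^2\le\|\cE^+\|^2\ll Y_*,\qquad E^2\ll Y_*\big(1+\sqrt Y\,\cE^+\big).$$
Incomplete Eisenstein series are orthogonal to cusp forms. So Lemma \ref{gap} applies, with $\theta$ replaced by $0$, to $E$ and to $\cE^+-\int\cE^+$. The first application bounds $\langle\sA_mE,E\rangle$. The second gives
$$\big\langle\sA_m(1+\sqrt Y\,\cE^+),\,1+\sqrt Y\,\cE^+\big\rangle\ll1+YY_*m^{-1/2+\eps}.$$
Since $\sA_m$ preserves positivity, the last bound follows.
\end{proof}

\section{The correlation problem}\label{correlation}

Throughout this section $E=E_{\phi,Y}$ is as in Lemma \ref{eis}. For $m$ coprime to $pq$ and $k\in K_p$, put
$$
H_{m,k}=(\delta_mk\delta_pE)(\delta_pE),\qquad H^0_{m,k}=H_{m,k}-\int H_{m,k},
$$
and define
$$
\Delta_q(m,Y)=\Big(\int_{K_p}\|\sA_qH_{m,k}^0\|^2\,dk\Big)^{1/2}.
$$
This quantity also depends on $p$ and $\phi$, but it does not depend on $f$ or $g$.

We first locate $\delta_p^{-1}k\delta_p$ in the Cartan decomposition. Let $k_{21}$ be the lower left entry of $k$, and put $c(k)=p/(p,k_{21})$. Then $c(k)\delta_p^{-1}k\delta_p$ is a primitive integral matrix whose determinant is $c(k)^2$ times a unit. Hence $\delta_p^{-1}k\delta_p\in K_p\delta_{c(k)^2}K_p$. It follows that $H_{m,k}$ is invariant under a conjugate of $K_0(mc(k)^2)$, and that
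\begin{equation}\label{Hformulas}
\int H_{m,k}=\langle\sA_{mc(k)^2}E,E\rangle,\qquad\|H_{m,k}\|^2=\langle\sA_{mc(k)^2}E^2,E^2\rangle.
\end{equation}
If $c(k)=c$, then $k\in K_0(p/c)$, and this group has measure at most $c/p$. Therefore $\int_{K_p}c(k)^{-1}dk\le\tau(p)/p$. Lemma \ref{eis} and \eqref{Hformulas} now give
\begin{equation}\label{Hbounds}
\int_{K_p}\Big|\int H_{m,k}\Big|\,dk\ll\frac{(pm)^\eps Y_*}{p\sqrt m},\qquad\int_{K_p}\|H_{m,k}\|^2\,dk\ll(pm)^\eps Y_*^3\Big(1+\frac Y{p\sqrt m}\Big).
\end{equation}

\begin{proposition}\label{norm}
Let $f\in\cB(pr,T)$, let $W$ be admissible, and let $\varphi=\delta_d^{-1}\varphi_{f,W}$ with $d\mid r$. Let $Y\ge T^{-3}$ and $\Phi=\sP_p(\varphi\cdot\delta_{pq}E)$. Then, for $x$ as in Theorem \ref{moment},
$$
\Big\|\sum_nx_n\sT_n\Phi\Big\|^2\preceq\frac{\|x\|_2^2}p+\sum_{n_1,n_2}|x_{n_1}x_{n_2}|\sum_{mc^2=n_1n_2}\sqrt m\,\Delta_q(m,Y).
$$
\end{proposition}

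\begin{proof}
Let $m\le L^2$ be coprime to $D$. For $k\in K_p$, put $F_k=\sP_r\big((\delta_mk\varphi)\overline\varphi\big)$. Elements of $G(\Ad_{\mathrm{fin}})$ supported at different primes commute. Hence
$$\langle\sA_m\Phi,\Phi\rangle=\langle\delta_m\Phi,\Phi\rangle=\int_{K_p}\int(\delta_mk\varphi)\,\overline\varphi\cdot\delta_qH_{m,k}\,dk.$$
The function $\delta_qH_{m,k}$ is $K_r$-invariant, so we may replace the first factor by $F_k$. Both $F_k$ and $H_{m,k}$ are $K_q$-invariant, so we may then replace $\delta_q$ by $\sA_q$. Separating the mean of $H_{m,k}$ gives
\begin{equation}\label{split}
|\langle\sA_m\Phi,\Phi\rangle|\le\int_{K_p}\Big|\int F_k\Big|\,\Big|\int H_{m,k}\Big|\,dk+\Big(\int_{K_p}\|F_k\|^2\,dk\Big)^{1/2}\Delta_q(m,Y).
\end{equation}
We have $\int F_k=\langle\sA_mk\varphi,\varphi\rangle\preceq\sigma_f(m)/\sqrt m$. Next, the Cauchy--Schwarz inequality gives, pointwise,
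$$|F_k|^2\le\big(\delta_mk\,\sP_r|\varphi|^2\big)\big(\sP_r|\varphi|^2\big).$$
The average of the first factor over $k\in K_p$ is $\delta_m\rho$, with $\rho$ as in Lemma \ref{push}. Therefore
$$\int_{K_p}\|F_k\|^2\,dk\le\|\rho\|_\infty\|\varphi\|^2\preceq1.$$
We insert these bounds and \eqref{Hbounds} into \eqref{split}. Since $Y_*\preceq1$, we find
$$\langle\sA_m\Phi,\Phi\rangle\preceq\frac{\sigma_f(m)}{pm}+\Delta_q(m,Y).$$
By \eqref{hecke} it follows that, for $n\le L^2$ coprime to $D$,
\begin{equation}\label{Tn}
\langle\sT_n\Phi,\Phi\rangle\preceq\frac{\sigma_f(n)}{p\sqrt n}+\sum_{mc^2=n}\sqrt m\,\Delta_q(m,Y).
\end{equation}

Now expand the norm in the proposition, using $\sT_{n_1}\sT_{n_2}=\sum_{b\mid(n_1,n_2)}\sT_{n_1n_2/b^2}$. The second term of \eqref{Tn} gives the second term of the claimed bound, up to a divisor function. By \eqref{sigma}, the first term of \eqref{Tn} contributes
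$$
\frac1p\sum_b\sum_{n_1,n_2}|x_{bn_1}x_{bn_2}|\frac{\sigma_f(n_1n_2)}{\sqrt{n_1n_2}}\preceq\frac1p\sum_b\Big(\sum_n|x_{bn}|\frac{\sigma_f(n)}{\sqrt n}\Big)^2\preceq\frac1p\sum_{b,n}|x_{bn}|^2\preceq\frac{\|x\|_2^2}p.\qedhere
$$
\end{proof}

It remains to bound $\Delta_q$, both individually and on average over $q$.

\begin{lemma}\label{Delta}
We have
\begin{equation}\label{Delta1}
\Delta_q(m,Y)^2\ll(pqm)^\eps\,Y_*^3\,q^{-1+2\theta}\Big(1+\frac Y{p\sqrt m}\Big).
\end{equation}
If $p$, $m$, $Y$ and $1/Y$ are at most $Q^{10}$, then
\begin{equation}\label{Delta2}
\sum_{\substack{Q<q\le2Q\\ q\text{ prime},\ q\nmid pm}}\Delta_q(m,Y)^2\ll Q^\eps\,Y_*^3\Big(1+\frac Y{p\sqrt m}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{gap} and \eqref{Hbounds}.

For the second, note that $H=H^0_{m,k}$ does not depend on $q$. For a newform $h$, let $H_h$ be the projection of $H$ to $\pi_h$. It vanishes unless the level of $h$ divides $mp^2$. As in Lemma \ref{gap},
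$$\|\sA_qH\|^2\le\frac1q\Big(4\|H\|^2+\sum_h\lambda_h(q)^2\|H_h\|^2\Big).$$
We sum over $q$ using \eqref{RS}, and apply H\"older's inequality to the sum over $h$. Since $\sum_h\omega_h^2\|H_h\|^2\le\|\Omega H\|^2$, we get
$$
\sum_q\|\sA_qH\|^2\ll Q^{O(\eps)}\Big(\|H\|^2+\sum_h|\omega_h|^{2\eps}\|H_h\|^2\Big)\le Q^{O(\eps)}\big(\|H\|^2+\|H\|^{2-2\eps}\|\Omega H\|^{2\eps}\big).
$$
Lemma \ref{eis} gives $\Omega H\ll YY_*^2\ll Q^{O(1)}$. So the right side is $\ll Q^{O(\eps)}(1+\|H\|^2)$. We integrate over $k$, use \eqref{Hbounds}, and rename $\eps$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{moment} and \ref{almostall}}\label{proofs}

\subsection{Proof of Theorem \ref{moment}}

We first prove Proposition \ref{mainprop}. By Lemma \ref{short} we may assume that $Y<pL$. For $m\le L^2$ and $d\mid r$, the bound \eqref{Delta1} gives
$$\sqrt m\,\Delta_q(m,dY)\preceq q^{-1/2+\theta}\Big(L+\Big(\frac{dYL}p\Big)^{1/2}\Big)\ll q^{-1/2+\theta}L\sqrt d.$$
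Combining this with \eqref{bessel} and Proposition \ref{norm}, we obtain
$$\sum_{g\in\cB(qr,T)}|S_g(N)\cA(g)|^2\preceq D\Big(\frac{\|x\|_2^2}p+q^{-1/2+\theta}L\|x\|_1^2\Big).$$
This is Proposition \ref{mainprop}. Theorem \ref{moment} now follows from Lemma \ref{afe}, because $\sum_g|\cA(g)|^2\preceq qr\|x\|_2^2$ by \eqref{LS}. \qed

\subsection{Proof of Theorem \ref{main}}

Put $R=(q^{1/2-\theta}/p)^{1/3}$. If $R\le T$, then $q\preceq pq^{1/2+\theta}$. In this case Theorem \ref{moment} with $L=1$ gives $|L(f\times g,\frac12+it)|^2\preceq prq^{1/2+\theta}$, which is enough.

Suppose that $R>T$. Let $\cL$ be the set of primes in $(R,2R]$ that do not divide $D$. Since $R>D^\eps$, at most $1/\eps$ primes are excluded, and so $|\cL|\gg R/\log R$. We use the amplifier of Duke, Friedlander and Iwaniec \cite{DFI}:
$$x_\ell=\lambda_g(\ell),\qquad x_{\ell^2}=-1\qquad(\ell\in\cL),$$
with $x_n=0$ for all other $n$. Then $\cA(g)=|\cL|$, and we may take $L=4R^2\le q$. By \eqref{RS}, both $\|x\|_2^2$ and $\|x\|_1$ are $\preceq R$. Keeping only the term $g$ in Theorem \ref{moment}, we get
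$$|L(f\times g,\tfrac12+it)|^2\preceq r\Big(\frac qR+pq^{1/2+\theta}R^2\Big)=2r\,p^{1/3}q^{5/6+\theta/3}.$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{almostall}}

We first show that for nearly every $g$ the primes alone make a good amplifier. The argument is of the Linnik type used by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{linnik}
Let $Q$ be large in terms of $\eta$, and let $Q^{\eta/2}\le R\le Q^{1/2}$. Let $\cL$ be a set of $\gg R/\log R$ primes in $(R,2R]$, and put $k=\lceil200/\eta\rceil$. The number of newforms $g$ of prime level in $(Q,2Q]$ with $|\mu_g|\le Q$ and
\begin{equation}\label{bad}
\sum_{\ell\in\cL}\lambda_g(\ell)^2\le\frac{|\cL|}{2k}
\end{equation}
is $O_{\eta,\eps}(Q^\eps)$.
\end{lemma}

\begin{proof}
Each such $g$ is a twist of the Steinberg representation at its level, so it is not dihedral. By \cite{GJ}, $\mathrm{sym}^2g$ is cuspidal on $\mathrm{GL}_3$. Its analytic conductor is $O(Q^5)$. Two of these forms with the same symmetric square are quadratic twists of each other \cite[Theorem 4.1.2]{Ram}. They are then equal, because their levels are squarefree.

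Let $\mathfrak F(C)$ be the set of cuspidal representations of $\mathrm{GL}_3/\Q$ with normalized unitary central character and analytic conductor at most $C$. By \cite[Theorem 1.1 and the remarks following it]{TZ}, we have $|\mathfrak F(C)|\ll C^7$ and
$$\sum_{\pi\in\mathfrak F(C)}\Big|\sum_{\substack{n\le X\\(n,q_\pi)=1}}a_n\lambda_\pi(n)\Big|^2\ll(XC)^\eps\big(X+C^{12}|\mathfrak F(C)|\big)\sum_{n\le X}|a_n|^2,$$
where $q_\pi$ is the conductor of $\pi$. We take $C\asymp Q^5$ and $X=(2R)^k\ge Q^{100}$. Let $a_n$ be the indicator function of the products of $k$ distinct primes from $\cL$. Put $J=|\cL|$ and $B=\binom Jk\gg X^{1-\eps}$. The right side is then $O(X^{1+2\eps}B)$.

Suppose that $g$ satisfies \eqref{bad}. Let $e_j$ be the $j$-th elementary symmetric function of the numbers $\lambda_g(\ell)^2$ with $\ell\in\cL$. Then $0\le e_j\le(J/2k)^j/j!$. We also have $\lambda_{\mathrm{sym}^2g}(\ell)=\lambda_g(\ell)^2-1$ and $\binom{J-j}{k-j}\le B(k/J)^j$. Hence
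$$(-1)^k\sum_na_n\lambda_{\mathrm{sym}^2g}(n)=\sum_{j=0}^k(-1)^j\binom{J-j}{k-j}e_j\ge B\Big(1-\sum_{j\ge1}\frac1{2^jj!}\Big)\ge\frac B3.$$
So the number of such $g$ is $\ll X^{1+2\eps}/B\ll X^{3\eps}$. Since $X\le Q^k$, the lemma follows on renaming $\eps$.
\end{proof}

We now prove the theorem, so $r=1$. We may assume that $Q$ is large in terms of $\eta$. We may also assume that $T\le Q$, since otherwise the result follows from Theorem \ref{main} with a larger $A$. After $T$ is enlarged as in Section \ref{review}, we still have $|\mu_g|\le Q$ and $T\le Q^2$. Put
$$R=Q^{\eta/2}\max\big(1,\,Q^{1/4}p^{-1/2}\big),\qquad L=2R.$$
Let $\cL$ be the set of primes in $(R,2R]$ that do not divide $p$. Let $\mathcal M$ consist of $1$ and the products $\ell_1\ell_2$ with $\ell_1,\ell_2\in\cL$. For primes $q\in(Q,2Q]$, define
$$
Z(q)=\sum_\phi\ \sum_{\substack{Y\in2^\Z\\Q^{-6}\le Y\le pL}}Y_*^{-3}\sum_{m\in\mathcal M}\Delta_q(m,Y)^2,
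$$
where $\phi$ runs over the functions in Lemma \ref{unfold}. By \eqref{Delta2},
$$\sum_qZ(q)\ll Q^{2\eps}\sum_{m\in\mathcal M}\Big(1+\frac R{\sqrt m}\Big)\ll Q^{2\eps}R^2.$$
We discard the primes $q$ with $Z(q)>R^2Q^{-1+\eta+2\eps}$. We also discard the levels of the forms counted in Lemma \ref{linnik}. This removes $O(Q^{1-\eta})$ primes, chosen independently of $f$, $g$, $t$ and $T$.

Let $q$ be one of the remaining primes, and let $g$ have level $q$. Take $x_\ell=\lambda_g(\ell)$ for $\ell\in\cL$, and $x_n=0$ otherwise. Since \eqref{bad} fails,
$$\cA(g)=\|x\|_2^2\gg_\eta R/\log R.$$
Let $Y<pL$ be as in \eqref{Yrange}. By the Cauchy--Schwarz inequality,
$$\sum_{n_1,n_2}|x_{n_1}x_{n_2}|\sum_{mc^2=n_1n_2}\sqrt m\,\Delta_q(m,Y)\ll R\|x\|_2^2\big(Y_*^3Z(q)\big)^{1/2}\preceq R^2q^{-1/2+\eta/2}\|x\|_2^2.$$
So \eqref{bessel} and Proposition \ref{norm} give
$$|S_g(N)|^2\preceq\frac{pq}{\|x\|_2^2}\Big(\frac1p+R^2q^{-1/2+\eta/2}\Big)\preceq\frac qR+pRq^{1/2+\eta/2}\ll q^\eta\big(p^{1/2}q^{3/4}+pq^{1/2}\big).$$
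For $Y\ge pL$ the same bound follows from Lemma \ref{short}. We apply Lemma \ref{afe}, take square roots, and choose $\eps$ small in terms of $\eta$. This proves Theorem \ref{almostall}. \qed

\end{document}
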